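# A direct proof of the Kadets–Kalton–Werner characterisation of rich subspaces of $L_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Kalton and Werner proved that a subspace of $L_1$ is rich if and only if, for each of its hyperplanes, the closure in measure of the hyperplane's unit ball contains half the unit ball of $L_1$. We prove this directly from the definition of richness, for real and complex scalars at once. The proof uses two elementary facts about the $L_1$-norm and no result from the theory of narrow operators. It also applies to noncommutative $L_1$-spaces with a finite trace.

## 1. The theorem

Let $L_1=L_1(\Omega,\Sigma,\lambda)$, where $\lambda$ is a probability measure and the scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. Write $B$ for its closed unit ball. A *slice* is a nonempty set $\{v\in B:\operatorname{Re}\varphi(v)>\alpha\}$ with $\varphi\in L_1^*$.

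As in [KKW], a closed subspace $X\subset L_1$ is *rich* if, for all unit vectors $x,y\in L_1$, every slice $S$ containing $y$ and every $\varepsilon>0$, there is $v\in S$ with
$$
\|x+v\|>2-\varepsilon,\qquad \operatorname{dist}(y-v,X)<\varepsilon .
$$
For a subspace $Y$, let $C_Y$ be the closure of $B\cap Y$ in $L_1$ for the topology of convergence in measure.

**Theorem** (Kadets, Kalton and Werner [KKW, Theorem 2.4]). *A closed subspace $X\ne\{0\}$ of $L_1$ is rich if and only if $\frac12B\subset C_Y$ for every $1$-codimensional subspace $Y$ of $X$.*

The zero subspace is not rich and has no hyperplanes; its exclusion is implicit in [KKW]. Only closed hyperplanes matter, since any other hyperplane $Y$ is norm dense in $X$ and has $C_Y=C_X$.

### The known proof

The proof in [KKW] has three ingredients.

1. The characterisation of narrow operators on $L_1$ by *balanced peaks*, due to Kadets, Shvidkoy and Werner [KSW, Theorem 6.1]. Both of its implications are used, and it has to be extended to complex scalars.
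2. The theorem that a hyperplane of a rich subspace is rich (see [KSW, Section 5]).
3. A construction [KKW, Proposition 2.3] that turns an approximation in measure into an exact balanced peak. It estimates imaginary parts and then corrects the function twice.

This is the only proof I know. The theorem is restated in Werner's survey [W, Theorem 5.7], and Lücking [L] likewise works with balanced peaks. A general reference for the subject is the monograph [KMRW], whose text I have not been able to compare.

### What is new

The proof below needs none of the three ingredients. It also uses no partitions, no simple functions and no assumption about atoms.

* For sufficiency, we choose the hyperplane inside the kernel of the functional that defines the slice. The required vector is then found on a line segment in $y+Y$.
* For necessity, we apply richness to a slightly tilted supporting slice at $y$. This controls the sign of any prescribed functional, and convexity in the scalar field then makes that functional vanish.

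Sections 2–4 contain the whole proof. Section 5 gives some by-products, including ingredient 2 for $L_1$ and a noncommutative version of the theorem.

Some ideas are borrowed. Fact (1) below is the case $p=1$ of the Brezis–Lieb lemma [BL]. Forcing $v$ to concentrate by making the slice and $x$ point in opposite directions comes from the proof of [KSW, Theorem 6.1]. Adding two functionals to control both on one slice is a familiar device in work on the Daugavet property; compare [KSSW].

## 2. Two elementary facts

Put $\rho(v)=\int\min(|v|,1)\,d\lambda$. The metric $\rho(f-g)$ describes convergence in measure.

**First fact.** If $f,v_n\in L_1$ and $v_n\to0$ in measure, then
$$
\|f+v_n\|-\|v_n\|\longrightarrow\|f\|. \tag{1}
$$
This follows by dominated convergence from $0\le |f|+|v_n|-|f+v_n|\le2\min(|f|,|v_n|)$.

**Second fact.** If $v\in B$ and $s$ is a measurable function with $|s|=1$, then
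$$
\rho(v)\le\bigl(2-\|v-s\|\bigr)+\Bigl(1-\operatorname{Re}\int\bar s v\,d\lambda\Bigr). \tag{2}
$$
Indeed, for a scalar $z$ put $m=\max(|z|,1)$ and $d=|z|-\operatorname{Re}z\ge0$. Then $|z-1|^2=(|z|-1)^2+2d\le(m+d)^2$, so
$$
\min(|z|,1)=1+|z|-m\le\bigl(1+|z|-|z-1|\bigr)+\bigl(|z|-\operatorname{Re}z\bigr).
$$
Substitute $z=\bar sv$ and integrate.

**Terminology.** Call a sequence $(g_n)$ *admissible* for a unit vector $y$ if
$$
g_n\to y\ \text{ in measure}\qquad\text{and}\qquad\limsup\|g_n\|\le2 .
$$
Then $\frac12B\subset C_Y$ holds exactly when $Y$ contains an admissible sequence for every unit vector $y$. This is just scaling: for such a sequence, $g_n/\max(2,\|g_n\|)$ lies in $B\cap Y$ and tends to $y/2$ in measure.

## 3. The hyperplane condition implies richness

Let $x,y$ be unit vectors, let $\varepsilon>0$, and let $S=\{v\in B:\operatorname{Re}\varphi(v)>\alpha\}$ contain $y$. Choose a closed hyperplane $Y$ of $X$ on which $\varphi$ vanishes.

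First, $Y$ contains unit vectors $u_n\to0$ in measure. To see this, take $f\in L_1\setminus Y$ and, by hypothesis, $f_n\in Y$ with $f_n\to f$ in measure. Since $Y$ is closed, $(f_n)$ is not norm Cauchy. So there are differences $f_{k_n}-f_{l_n}$, with $k_n,l_n\to\infty$, whose norms are bounded away from $0$. Normalise them.

Now take $(g_n)\subset Y$ admissible for $y$, and put $w_n=y-g_n$. By (1), $\|g_n\|-\|w_n\|\to1$, so $\limsup\|w_n\|\le1$. Choose $t_n\in[0,2]$ such that
$$
v_n=w_n+t_nu_n\qquad\text{has norm}\qquad\max(1,\|w_n\|).
$$
If $\|w_n\|\ge1$, take $t_n=0$. Otherwise $\|w_n\|<1<\|w_n+2u_n\|$, and the intermediate value theorem applies.

Then $\|v_n\|\to1$ and $v_n\to0$ in measure, so $\|x+v_n\|\to2$ by (1). Also $y-v_n\in Y$, so $\varphi(v_n)=\varphi(y)$ and $\operatorname{dist}(y-v_n,X)=0$. Hence, for large $n$, the vector $v=v_n/\|v_n\|$ lies in $S$ and satisfies both inequalities in the definition of richness. $\square$

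## 4. Richness implies the hyperplane condition

Let $X$ be rich and fix a unit vector $y\in L_1$.

**Claim.** *For every $\psi\in L_1^*$ with $\|\psi\|\le1$, there is a sequence $(g_n)\subset X$, admissible for $y$, with $\limsup\operatorname{Re}\psi(g_n)\le0$.*

Write $y=s|y|$ with $|s|=1$ everywhere, and put $\sigma(v)=\int\bar sv\,d\lambda$. Thus $\sigma(y)=\|\sigma\|=1$. For $t=1/n$, apply richness with $x=-s$, $\varepsilon=t$ and the slice
$$
\{v\in B:\operatorname{Re}(\sigma+t\psi)(y-v)<t^2\},
$$
which contains $y$. We get $v_n\in B$ and $g_n\in X$ with $\|v_n-s\|>2-t$, $\|y-v_n-g_n\|<t$ and
$$
\bigl(1-\operatorname{Re}\sigma(v_n)\bigr)+t\operatorname{Re}\psi(y-v_n)<t^2 .
$$
The first summand is nonnegative and the second is at least $-2t$. Therefore
$$
\operatorname{Re}\psi(y-v_n)<t\qquad\text{and}\qquad1-\operatorname{Re}\sigma(v_n)<3t .
$$
By (2), $\rho(v_n)<4t$. So $v_n\to0$ and $g_n\to y$ in measure. Since $\|g_n\|<2+t$ and $\operatorname{Re}\psi(g_n)<2t$, the claim follows.

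Now let $Y$ be a closed hyperplane of $X$. Write $Y=X\cap\ker\varphi$ with $\varphi\in L_1^*$, $\|\varphi\|=1$, and choose $u\in X$ with $\varphi(u)=1$. Consider
$$
K=\{z\in\mathbb K:\ \varphi(g_n)\to z\text{ for some }(g_n)\subset X\text{ admissible for }y\}.
$$
This set is convex, by taking termwise convex combinations, and closed, by taking diagonal sequences. For each scalar $c$ with $|c|=1$, apply the claim to $\psi=c\varphi$ and pass to a subsequence along which $\varphi(g_n)$ converges. This gives $z\in K$ with $\operatorname{Re}(cz)\le0$. So $K$ is nonempty and cannot be strictly separated from $0$, whence $0\in K$.

Take an admissible sequence $(g_n)\subset X$ with $\varphi(g_n)\to0$. Then the sequence $g_n-\varphi(g_n)u$ lies in $Y$ and is still admissible for $y$. As $y$ was arbitrary, $\frac12B\subset C_Y$. $\square$

This completes the proof of the theorem.

## 5. By-products

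### The constant is optimal

Fact (1) also gives a short proof of the companion result [KKW, Proposition 2.5].

**Proposition 1.** *If $X$ is a closed subspace and $rB\subset C_X$ for some $r>\frac12$, then $X=L_1$.*

*Proof.* For a unit vector $f$, choose $g_n\in X$ with $\|g_n\|\le1/r$ and $g_n\to f$ in measure. By (1),
$$
\operatorname{dist}(f,X)\le\limsup\|g_n-f\|\le 1/r-1<1.
$$
The bound does not depend on $f$, so Riesz's lemma gives $X=L_1$. $\square$

### Finite codimension

The heredity of richness, which was an input to the original proof, is now a consequence.

**Proposition 2.** *Let $X\subset L_1$ be rich. Every closed finite-codimensional subspace $Z$ of $X$ satisfies $\frac12B\subset C_Z$ and is rich.*

*Proof.* Write $Z=X\cap\ker\Phi$, where $\Phi:L_1\to\mathbb K^k$ is bounded and has a linear right inverse $R:\mathbb K^k\to X$. Define $K\subset\mathbb K^k$ as in Section 4, with $\Phi$ in place of $\varphi$. The claim again shows that no linear functional strictly separates the closed convex set $K$ from $0$. So there is an admissible $(g_n)\subset X$ with $\Phi g_n\to0$, and $g_n-R\Phi g_n$ is an admissible sequence in $Z$. Thus $\frac12B\subset C_Z$, and in particular $Z\neq\{0\}$. The same conclusion holds for every closed hyperplane of $Z$, so $Z$ is rich by the theorem. $\square$

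### Noncommutative $L_1$-spaces

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The measure topology on $L_1(\mathcal M,\tau)$ is a metrisable vector topology weaker than the norm topology [N]. A sequence $(v_n)$ tends to $0$ in it exactly when $\rho(v_n):=\tau(\min(|v_n|,1))\to0$. Define richness and $C_Y$ as before.

**Proposition 3.** *The theorem holds for $L_1(\mathcal M,\tau)$.*

*Proof.* Since $\mathcal M$ is finite, we can write $y=s|y|$ with $s$ unitary. Put $\sigma(v)=\tau(s^*v)$. Sections 3 and 4 then apply once we have (1) and a substitute for (2).

For (1) we use a standard disjointness argument; compare [P]. Let $v_n\to0$ in measure. Choose $\delta_n\downarrow0$ such that $p_n=\chi_{(\delta_n,\infty)}(|v_n|)$ satisfies $\tau(p_n)\to0$. Then $\|v_n-v_np_n\|\le\delta_n$. The join $e_n$ of the left and right supports of $v_np_n$ has trace at most $2\tau(p_n)$. Hence $f_n=(1-e_n)f(1-e_n)\to f$ in norm: this is clear for $f\in\mathcal M$ and follows in general by density. Since $\|f_n+v_np_n\|=\|f_n\|+\|v_np_n\|$, we obtain (1).

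For (2), let $v\in B$ and write $a=s^*v=w|v|$ with $w$ unitary. By the Cauchy–Schwarz inequality,
$$
\bigl\|a-|v|\bigr\|\le\bigl\|(w-1)|v|^{1/2}\bigr\|_2\,\bigl\||v|^{1/2}\bigr\|_2\le\sqrt{2-2\operatorname{Re}\sigma(v)} .
$$
As $\|1-a\|=\|v-s\|$, it follows that
$$
2\rho(v)=1+\|v\|-\bigl\|1-|v|\bigr\|\le\bigl(2-\|v-s\|\bigr)+\sqrt{2-2\operatorname{Re}\sigma(v)} .
$$
In the claim of Section 4 this gives $2\rho(v_n)\le t+\sqrt{6t}\to0$, which is all that is needed. $\square$
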